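\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Qg}{\mathcal{Q}_\gamma}
\newcommand{\Dg}{\mathcal{D}_\gamma}
\newcommand{\Sig}{\Sigma}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cl}{\mathbf{c}}
\newcommand{\ds}{d_{s,\mathrm{eff}}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title{\textbf{Lindblad-Deformed Spectral Geometry at Strong Dissipation:
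Uniform Heat-Trace Asymptotics and the Flow of the Spectral Dimension}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the heat trace $K_\gamma(\sigma)=\Tr(e^{-\sigma\Dg^*\Dg})$ of a
Lindblad-deformed Dirac operator on a closed $d$-dimensional spin manifold
without assuming that the dissipation strength $\gamma$ is small. For all
smooth matrix-valued jump operators $L_k=\sqrt\gamma\,F_k$ we approximate
$K_\gamma$ by an explicit local integral, with an error of order
$\sigma+\gamma^2\sigma^{3/2}$ that is uniform in $\gamma$. For analytic data
whose dissipation has a kernel at some point, the effective spectral
dimension then has a plateau $d+\kappa$ on
$\gamma^{-4}\ll\sigma\ll\gamma^{-4/3}$. Here $\kappa\in[0,d/2]$ is rational,
and in the scalar case it is the real log canonical threshold of the
dissipation. For scalar dissipation with nondegenerate zeros we determine
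the spectral dimension as $\gamma\to\infty$, uniformly over all $\sigma>0$.
For scalar dissipation with maximal vanishing order $N$ we prove two-sided
heat-trace bounds at all times and a spectral gap of exact order
$\gamma^{4/(N+1)}$. Finally, the heat trace is an entire function of
$\gamma^4$. We compute its first correction exactly, and in closed form in
the round $S^2$ model, where it had been left open.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The heat trace of a Dirac operator records the dimension, volume and
curvature of the underlying space. It lies behind both the spectral
action~\cite{CC} and the spectral dimension used in quantum
gravity~\cite{AJL}. Markovian dissipation, on the other hand, is specified
by a family of jump operators~\cite{Lindblad,GKS}. Maiti~\cite{Maiti}
recently combined the two. For jump operators $L_k=\sqrt\gamma\,F_k$, the
objects of that paper are
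\begin{equation}
\Dg=\cD-i\gamma^2\Sig,\qquad
\Sig=\tfrac12\sum_kF_k^\dagger F_k,\qquad
\Qg=\Dg^*\Dg,
\end{equation}
together with
\begin{equation}
K_\gamma(\sigma)=\Tr(e^{-\sigma\Qg}),\qquad
\ds(\sigma,\gamma)=-2\sigma\,\partial_\sigma\log K_\gamma(\sigma).
\end{equation}
Its main result is that, for a single real function $F=f$, the term of
order $\gamma^2$ in $K_\gamma$ vanishes. The term of order $\gamma^4$ is
split into two Duhamel sectors, but its value is left open even on $S^2$,
and $\ds$ is treated only to that order. We ask here what $K_\gamma$ and
$\ds$ are when $\gamma$ is not small.

The difficulty is that neither the Duhamel series nor the Seeley--DeWitt
expansion is uniform as $\gamma^4\sigma\to\infty$. In this regime the heat
trace concentrates where $\Sig$ degenerates. There the indefinite term
$-i\gamma^2[\cD,\Sig]$ of $\Qg$ competes with $\gamma^4\Sig^2$, and for a
potential that changes sign it can produce almost zero modes, as in
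Witten's deformation~\cite{Witten}. What makes the problem tractable is the
positivity of $\Sig$, which is built into the Lindblad form.

Several earlier results are close to ours. B\"ar and Pf\"affle~\cite{BP}
compare quantum and classical partition functions on vector bundles at
fixed time, which corresponds to keeping $\gamma^4\sigma$ fixed. Dai and
Yan~\cite{DY} prove small-time and semiclassical comparisons for scalar
Schr\"odinger operators on noncompact manifolds. Localisation to model
operators is classical~\cite{Simon83}, and is used for perturbed Dirac
operators in~\cite{Maridakis} and for one-dimensional Dirac operators with
imaginary potentials in~\cite{ANS}. Eigenvalue counting by an adapted length
scale is due to Fefferman and Phong~\cite{Fefferman}; see~\cite{Shen}, and
see~\cite{HN} for related estimates on Witten Laplacians. Log canonical
thresholds are known to govern Laplace integrals~\cite{Watanabe}.
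Second-order heat traces are studied in~\cite{vS,ILV} and, for scalar
operators on spheres, in~\cite{Kolganov}. We borrow these ideas where
indicated. To our knowledge, the results of Sections~\ref{sec:uniform}--\ref{sec:dim}
are new.

The main results are the following. Theorem~\ref{thm:uniform} shows that
for all smooth matrix-valued data
\begin{equation}
(4\pi\sigma)^{d/2}K_\gamma(\sigma)=I(\gamma^4\sigma)
+O\bigl((\sigma+\gamma^2\sigma^{3/2})\,I(\gamma^4\sigma/2)\bigr),
\qquad I(\tau):=\int_M\tr e^{-\tau\Sig^2},
\label{eq:main}
\end{equation}
uniformly for $\sigma\le\min(1,\gamma^{-4/3})$. No assumption is made on the
zeros of $\Sig$ or on crossings of its eigenvalues. Corollary~\ref{cor:plateau}
deduces that $\ds$ rises to a plateau $d+\kappa$, where $\kappa$ depends on
how $\Sig$ degenerates. For scalar data with nondegenerate zeros,
Theorem~\ref{thm:cross} finds the heat trace at the critical scale
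$\sigma\asymp\gamma^{-4/3}$, and Theorem~\ref{thm:flow} gives one formula
for $\ds$ valid at all scales. Theorem~\ref{thm:type} treats scalar zeros of
any finite order. At weak dissipation, Proposition~\ref{prop:even} extends
the vanishing result of~\cite{Maiti} to every order $\gamma^{4n+2}$ and to
all bounded data. Proposition~\ref{prop:S2} solves the $S^2$ problem posed
there:
\begin{equation}
K_\gamma(\sigma)=\Bigl(1-\frac{\gamma^4\sigma}{20}\Bigr)K_0(\sigma)
+\frac{2}{15}\,\gamma^4\sigma e^{-\sigma}+O(\gamma^8).
\label{eq:S2main}
\end{equation}

Section~\ref{sec:background} fixes the setting and recalls standard
estimates. Section~\ref{sec:even} treats the expansion in $\gamma$, and
Section~\ref{sec:uniform} proves~\eqref{eq:main}. Section~\ref{sec:scalar}
concerns scalar data at strong dissipation, and Section~\ref{sec:S2} the
sphere. Section~\ref{sec:dim} derives the flow of the spectral dimension,
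and Section~\ref{sec:discussion} lists open questions. Two computations are
given in the appendices.

\section{Background}
\label{sec:background}

Let $(M^d,g)$ be a closed connected spin manifold with spinor bundle $S$,
and let $\cE$ be a Hermitian bundle with a metric connection. We write $\cD$
for the Dirac operator on $\cS=S\otimes\cE$ and $\cl$ for Clifford
multiplication. Thus $\cD^2=\nabla^*\nabla+\mathcal R$ with $\mathcal R$ of
order zero. Fibre traces are taken over $\cS$. The constants $c,C>0$ may
depend on the geometry and on $\Sig$, but never on $\gamma$.

\begin{Definition}
A \emph{smooth Lindblad datum} is a finite family $L_k=\sqrt\gamma\,F_k$
with $F_k\in C^\infty(M,\operatorname{End}\cE)$. It is \emph{scalar} if
$\Sig=\frac12\sum_kF_k^\dagger F_k$ is a function times the identity.
\end{Definition}

\begin{Remark}
A smooth endomorphism has bounded commutator with $\cD$, as required
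in~\cite{Maiti}, exactly when it commutes with Clifford multiplication. On
$S$ alone this forces $\Sig$ to be scalar. Genuinely matrix-valued
dissipation therefore needs the bundle $\cE$.
\end{Remark}

Throughout we put $t:=\gamma^2$. If the jump operators are taken
independent of $\gamma$, the same results hold with $t=\gamma$. As
in~\cite{Maiti},
\begin{equation}
\Qg=\cD^2+tW_1+t^2W_2,\qquad W_1=-i[\cD,\Sig],\qquad W_2=\Sig^2 .
\end{equation}
For smooth data $W_1=-i\sum_a\cl(e^a)\nabla_a\Sig$. Differentiating the
definition of $\Sig$ and using $\sum_k|F_ku|^2=2|\Sig^{1/2}u|^2$ gives, in
each fibre,
\begin{equation}
|\langle(\nabla_a\Sig)u,w\rangle|\le
C\bigl(|\Sig^{1/2}u|\,|w|+|u|\,|\Sig^{1/2}w|\bigr).
\label{eq:glaeser}
\end{equation}
This is a matrix form of Glaeser's inequality $|d\Sig|^2\le C\Sig$. It
implies $|\langle W_1u,u\rangle|\le C|\Sig u|^{1/2}|u|^{3/2}$. By Young's
inequality, for real $z$,
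\begin{equation}
t^2\Sig^2+z\,tW_1\ \ge\ \tfrac12t^2\Sig^2-C|z|^{4/3}t^{2/3}.
\label{eq:young}
\end{equation}

\subsection{Standard heat-kernel estimates}

Let $\Delta\ge0$ be the scalar Laplacian. Let $p_s$ and $\mathsf k_s$ be the
heat kernels of $\Delta$ and $\cD^2$. We use three known facts.

\emph{Gaussian bounds}~\cite{BGV,Greiner,LY}. For $s$ in a bounded interval,
$p_s(x,y)\le Cs^{-d/2}e^{-c\dist(x,y)^2/s}$. There is $b\ge1$ such that for
$0<s\le1$
\begin{gather}
|\mathsf k_s(x,y)|+s^{1/2}|\nabla_x\mathsf k_s(x,y)|\le C\,p_{bs}(x,y),
\label{eq:gauss}\\
\mathsf k_s(x,x)=(4\pi s)^{-d/2}(\mathbf 1+O(s)),\qquad
\nabla_x\mathsf k_s(x,y)\big|_{y=x}=O(s^{-d/2}).
\label{eq:diag}
\end{gather}

\emph{The covariant Feynman--Kac formula}~\cite{Guneysu}. Let $Y$ be a smooth
self-adjoint endomorphism with $Y\ge v\mathbf 1$, where $v$ is a continuous
function. The kernel of $e^{-s(\cD^2+Y)}$ is an integral over Brownian paths
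$\beta$ from $x$ to $y$, with total mass $p_s(x,y)$. The integrand has norm
at most $\exp(Cs-\int_0^sv(\beta_\theta)\,d\theta)$. Keeping only the paths
that stay in a ball gives the Dirichlet kernel of that ball. In particular
\begin{equation}
|e^{-s(\cD^2+Y)}(x,y)|\le e^{Cs}\,e^{-s(\Delta+v)}(x,y).
\label{eq:dom}
\end{equation}

\emph{Trace inequalities}~\cite{SimonTI}. For bounded self-adjoint $Y$, the
map $Y\mapsto\Tr e^{-\sigma(\cD^2+Y)}$ is convex. It satisfies the
Golden--Thompson inequality
$\Tr e^{-\sigma(\cD^2+Y)}\le\Tr(e^{-\sigma\cD^2}e^{-\sigma Y})$.

\section{The Lindblad deformation to all orders}
\label{sec:even}

This section needs no manifold. The evenness argument is that of McKean and
Singer~\cite{MS}, and~\eqref{eq:Delta2} is a divided-difference formula of
the kind found in~\cite{vS}.

\begin{Proposition}[Vanishing of all odd orders]
\label{prop:even}
Let $\cD$ be self-adjoint, with $e^{-\sigma\cD^2}$ trace class for all
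$\sigma>0$. Let $\Sig$ be bounded and self-adjoint, preserve the domain of
$\cD$, and have bounded commutator with $\cD$. Then $K_\gamma(\sigma)$ is an
entire function of $\gamma^4$. We have
$K_\gamma=K_0+\gamma^4\Delta_2+O(\gamma^8)$ at fixed $\sigma$, where
\begin{equation}
\Delta_2(\sigma)=-\sigma\sum_{j,l}|\Sig_{jl}|^2\,
\frac{\lambda_je^{-\sigma\lambda_j^2}+\lambda_le^{-\sigma\lambda_l^2}}
{\lambda_j+\lambda_l}.
\label{eq:Delta2}
\end{equation}
Here $\lambda_j$ are the eigenvalues of $\cD$, $\Sig_{jl}$ are matrix
elements in an orthonormal eigenbasis, and the quotient is extended by
continuity. Moreover, for all $\gamma$ and $\sigma$,
\begin{equation}
K_\gamma(\sigma)\ge\Tr e^{-\sigma(\cD^2+t^2\Sig^2)}.
\label{eq:para}
\end{equation}
\end{Proposition}

\begin{proof}
By H\"older's inequality for Schatten norms, the $n$th Duhamel term has
trace norm at most $K_0(\sigma)\,\sigma^n\|tW_1+t^2W_2\|^n/n!$. Hence the
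heat trace is entire in $t$.

For real $t$, the operator $T=\cD-it\Sig$ is a bounded perturbation of a
self-adjoint operator with compact resolvent, so it has index zero. Thus
$T^*T$ and $TT^*$ have kernels of equal dimension, as well as the same
nonzero spectrum. They are exchanged by $t\mapsto-t$, so the heat trace is
even in $t$. It follows also that the convex function
$z\mapsto\Tr e^{-\sigma(\cD^2+t^2W_2+ztW_1)}$ equals $K_\gamma(\sigma)$ at
both $z=1$ and $z=-1$. Evaluating it at $z=0$ gives~\eqref{eq:para}.

Write $\epsilon_j=e^{-\sigma\lambda_j^2}$. Since
$|(W_1)_{jl}|=|\lambda_j-\lambda_l|\,|\Sig_{jl}|$, the two contributions to
the coefficient of $t^2$ are
\begin{align}
-\sigma\Tr(W_2e^{-\sigma\cD^2})
&=-\frac\sigma2\sum_{j,l}|\Sig_{jl}|^2(\epsilon_j+\epsilon_l),
\label{eq:secA}\\
\frac\sigma2\int_0^\sigma\Tr\bigl(W_1e^{-s\cD^2}W_1e^{-(\sigma-s)\cD^2}\bigr)ds
&=\frac\sigma2\sum_{j,l}|\Sig_{jl}|^2\,
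\frac{(\lambda_j-\lambda_l)(\epsilon_l-\epsilon_j)}{\lambda_j+\lambda_l}.
\label{eq:secB}
\end{align}
Each series converges and has terms of one sign. Their sum
is~\eqref{eq:Delta2}.
\end{proof}

\section{Heat-kernel asymptotics uniform in $\gamma$}
\label{sec:uniform}

From now on the datum is smooth. We write
\begin{equation}
\tau=t^2\sigma,\qquad \eta=t^{1/2}\sigma^{3/4},\qquad V=t^2\Sig^2,
\end{equation}
and denote by $v(x)\ge0$ the smallest eigenvalue of $V(x)$. Note that
$\int_Me^{-\sigma v/2}\le I(\tau/2)$.

\begin{Theorem}[Uniform heat-trace asymptotics]
\label{thm:uniform}
For every smooth Lindblad datum there is a constant $C$ such that
\begin{equation}
\bigl|(4\pi\sigma)^{d/2}K_\gamma(\sigma)-I(\gamma^4\sigma)\bigr|
\le C\,(\sigma+\gamma^2\sigma^{3/2})\,I(\gamma^4\sigma/2)
\end{equation}
whenever $\gamma\ge0$, $0<\sigma\le1$ and $\gamma^2\sigma^{3/2}\le1$.
\end{Theorem}

\begin{proof}
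We may assume $\gamma>0$, so that $0<\eta\le1$.

\emph{Upper bound.} Put $\psi_x(z)=\tr e^{-\sigma(V(x)+ztW_1(x))}$ for
$z\in\mathbb C$. We apply the Golden--Thompson inequality with both signs of
$t$ and average. By evenness and~\eqref{eq:diag},
\begin{equation}
(4\pi\sigma)^{d/2}K_\gamma(\sigma)\le(1+C\sigma)
\int_M\tfrac12\bigl(\psi_x(1)+\psi_x(-1)\bigr)\,dx .
\end{equation}
Since $\sigma t^{2/3}=\eta^{4/3}$, inequality~\eqref{eq:young} shows that for
$|z|\le2/\eta$ the Hermitian part of $\sigma(V+ztW_1)$ is at least
$\sigma v/2-C$. Hence $|\psi_x(z)|\le Ce^{-\sigma v(x)/2}$ on that disc.
Cauchy's estimates for the even Taylor coefficients give
\begin{equation}
\bigl|\tfrac12(\psi_x(1)+\psi_x(-1))-\psi_x(0)\bigr|
\le C\eta^2e^{-\sigma v(x)/2}.
\end{equation}
As $\int_M\psi_x(0)\,dx=I(\tau)$, the upper bound follows.

\emph{Lower bound.} By~\eqref{eq:para} it suffices to treat $H=\cD^2+V$. Set
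\begin{equation}
G_s=e^{-sV},\qquad U_s=G_se^{-s\cD^2},\qquad X_s=[\cD^2,G_s]\,e^{-s\cD^2}.
\end{equation}
Then $(\partial_s+H)U_s=X_s$, so
$U_\sigma=e^{-\sigma H}+\int_0^\sigma e^{-(\sigma-s)H}X_s\,ds$. Inserting the
adjoint of this identity into the integral gives
\begin{equation}
\Tr U_\sigma-\Tr e^{-\sigma H}
=\int_0^\sigma\Tr(U_{\sigma-s}^*X_s)\,ds
-\iint_{\substack{r,s>0\\ r+s<\sigma}}
\Tr\bigl(X_r^*e^{-(\sigma-r-s)H}X_s\bigr)\,dr\,ds .
\label{eq:twice}
\end{equation}
The traces may be taken under the integrals, because in each product one
heat time is at least $\sigma/3$. By~\eqref{eq:diag},
$(4\pi\sigma)^{d/2}\Tr U_\sigma=(1+O(\sigma))I(\tau)$. It remains to bound
the right side of~\eqref{eq:twice}. We have
\begin{equation}
[\cD^2,G_s]=-2\sum_a(\nabla_aG_s)\nabla_a+(\nabla^*\nabla G_s)
+[\mathcal R,G_s],
\end{equation}
and Appendix~\ref{app:deriv} proves the pointwise bounds
\begin{equation}
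|\nabla G_s|\le C(t^2s)^{1/4}e^{-sv/2},\qquad
|\nabla^*\nabla G_s|\le C(t^2s)^{1/2}e^{-sv/2}.
\label{eq:dG}
\end{equation}

By cyclicity, the first integrand in~\eqref{eq:twice} equals
$\Tr(G_{\sigma-s}[\cD^2,G_s]e^{-\sigma\cD^2})$. This involves only
$\mathsf k_\sigma$ and $\nabla_x\mathsf k_\sigma$ on the diagonal.
By~\eqref{eq:diag} and~\eqref{eq:dG} it is bounded by
$C\sigma^{-d/2}(1+\tau^{1/2})I(\tau/2)$. Since $\sigma\tau^{1/2}=\eta^2$,
its integral is at most $C(\sigma+\eta^2)\sigma^{-d/2}I(\tau/2)$.

For the second integrand, \eqref{eq:gauss} and~\eqref{eq:dG} give
\begin{equation}
|X_s(x,y)|\le C\,\omega(s)\,e^{-sv(x)/2}p_{bs}(x,y),\qquad
\omega(s)=1+t^{1/2}s^{-1/4}+ts^{1/2}.
\end{equation}
Put $u=\sigma-r-s$. By~\eqref{eq:dom}, the integrand is bounded by
$C\omega(r)\omega(s)J$, where
\begin{equation}
J=\iint_{M\times M}e^{-rv(x)/2}\,e^{-u(\Delta+v/2)}(x,y)\,
e^{-sv(y)/2}\,p_{b(r+s)}(y,x)\,dx\,dy .
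\end{equation}
We estimate $J$ as in Symanzik's proof of the classical
bound~\cite{SimonFI}. It is the integral, over Brownian loops $\beta$ of
duration $\ell=u+b(r+s)\in[\sigma,b\sigma]$, of
\begin{equation}
\exp\Bigl(-\frac12\Bigl[r\,v(\beta_0)+\int_0^uv(\beta_\theta)\,d\theta
+s\,v(\beta_u)\Bigr]\Bigr).
\end{equation}
The weights in the bracket have total mass $\sigma$, and under the loop
measure each $\beta_\theta$ has distribution $p_\ell(x,x)\,dx$. Jensen's
inequality therefore gives
\begin{equation}
J\le\int_Mp_\ell(x,x)\,e^{-\sigma v(x)/2}\,dx\le C\sigma^{-d/2}I(\tau/2).
\end{equation}
Finally, $(\int_0^\sigma\omega)^2\le C(\sigma+\eta)^2\le C(\sigma+\eta^2)$.
Both terms in~\eqref{eq:twice} thus have the required size.
\end{proof}

\section{Scalar Lindblad data at strong dissipation}
\label{sec:scalar}

In this section $\Sig$ is scalar and its zero set $Z$ is nonempty. We write
$\lambda_{\min}(\gamma)$ for the lowest eigenvalue of $\Qg$.

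\subsection{Nondegenerate zeros and the critical scale}

\begin{Definition}
We call $\Sig$ \emph{nondegenerate of codimension $\nu\ge1$} if $Z$ is a
submanifold of codimension $\nu$ and the Hessian of $\Sig$ is positive
definite on its normal spaces $N_zZ$.
\end{Definition}

This holds if the $F_k$ are $\nu$ real functions and $0$ is a regular value
of $(F_1,\dots,F_\nu)$. For $z\in Z$ put
$q_z(y)=\frac12\nabla^2\Sig(z)(y,y)$. Let $\mathsf D$ be the flat Dirac
operator on $L^2(N_zZ;\cS_z)$, and define
\begin{equation}
\mathsf Q_z=(\mathsf D-iq_z)^*(\mathsf D-iq_z)
=\Delta_y+q_z^2-i\,\cl(dq_z).
\end{equation}
The potential grows like $|y|^4$, so $e^{-s\mathsf Q_z}$ is trace class. If
$(\mathsf D-iq_z)u=0$, then pairing with $u$ and taking the imaginary part
gives $\int q_z|u|^2=0$, so $u=0$. The lowest eigenvalue of $\mathsf Q_z$ is
therefore positive. It is continuous in $z$, and we let $e_0>0$ be its
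minimum over $Z$. Put
\begin{equation}
\Theta(s)=(4\pi s)^{-(d-\nu)/2}\int_Z\Tr(e^{-s\mathsf Q_z})\,dz .
\end{equation}

\begin{Theorem}[The critical scale]
\label{thm:cross}
Let $\Sig$ be nondegenerate of codimension $\nu$. For every $s>0$, as
$\gamma\to\infty$,
\begin{equation}
\gamma^{-2(d-\nu)/3}K_\gamma(s\gamma^{-4/3})\to\Theta(s),
\qquad \gamma^{-4/3}\lambda_{\min}(\gamma)\to e_0 .
\end{equation}
\end{Theorem}

\begin{proof}
Let $h=t^{-1/3}$ and $\rho=\dist(\cdot,Z)$. Since $\Sig\ge c\rho^2$,
inequality~\eqref{eq:young} gives
\begin{equation}
h^2(V+tW_1)\ge c(\rho/h)^4-C.
\label{eq:pot}
\end{equation}
Near $z\in Z$ use the coordinates $x=\exp_z(hy)$, $y\in T_zM$, and a radially
parallel frame. Then $h^{-2}\Sig\to q_z$, where $q_z$ is extended to be
constant along $T_zZ$. So the coefficients of $h^2\Qg$ converge in
$C^\infty_{\mathrm{loc}}$, uniformly in $z$, to those of
$\mathsf P_z=\Delta_{T_zZ}+\mathsf Q_z$.

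Fix $s$. By the strong Markov property and the Gaussian bound, the loops of
duration $sh^2$ based at $x$ that leave $B(x,Rh)$ have mass at most
$Ch^{-d}e^{-cR^2}$ for $R\ge1$. We use this twice in the Feynman--Kac
formula. First, take $R=\rho(x)/2h$ when $\rho(x)\ge2h$, and
apply~\eqref{eq:pot} to the loops that stay in the ball. This gives
\begin{equation}
h^d\tr e^{-sh^2\Qg}(x,x)\le Ce^{-c(\rho(x)/h)^2}.
\label{eq:major}
\end{equation}
For $\rho(x)<2h$ the same bound follows from~\eqref{eq:dom}
and~\eqref{eq:pot}.

Second, replacing the heat kernel by the Dirichlet kernel of $B(x,Rh)$
changes the left side of~\eqref{eq:major} by at most $Ce^{-cR^2}$. The same
is true for $\mathsf P_z$. For fixed $R$ the rescaled Dirichlet kernels
converge, by convergence of the coefficients and elliptic regularity. Let
$h\to0$ and then $R\to\infty$. For $x=\exp_z(hy)$ with $y\in N_zZ$ we obtain
\begin{equation}
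h^d\tr e^{-sh^2\Qg}(x,x)\to(4\pi s)^{-(d-\nu)/2}\tr e^{-s\mathsf Q_z}(y,y).
\end{equation}
In a tubular neighbourhood of $Z$ the volume element is
$h^\nu(1+O(h|y|))\,dy\,dz$. The first limit now follows
from~\eqref{eq:major} and dominated convergence.

For the second limit we localise as in~\cite{Simon83}. Choose $\chi_j$
supported in balls of radius $Rh$, with $\sum_j\chi_j^2=1$ and
$\sum_j|d\chi_j|^2\le C(Rh)^{-2}$. Then
\begin{equation}
\langle h^2\Qg u,u\rangle\ge
\sum_j\langle h^2\Qg\chi_ju,\chi_ju\rangle-CR^{-2}\|u\|^2 .
\end{equation}
A ball that meets $\{\rho\le Rh\}$ lies in some $B(z,3Rh)$. On it
$h^2\Qg\ge e_0-o(1)$, by convergence of the coefficients. On every other
ball $h^2\Qg\ge cR^4-C$, by~\eqref{eq:pot}. Letting $h\to0$ and then
$R\to\infty$ gives $\liminf h^2\lambda_{\min}\ge e_0$. Conversely,
$\inf\operatorname{spec}\mathsf P_z=e_0$ for some $z$. Transplanting
compactly supported trial functions for this $\mathsf P_z$ gives
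$\limsup h^2\lambda_{\min}\le e_0$.
\end{proof}

\subsection{Zeros of arbitrary finite order}

Suppose now only that $\Sig$ vanishes nowhere to infinite order, and let $N$
be its largest order of vanishing. This includes every analytic scalar
datum that has a zero and is not identically zero.
Following~\cite{Fefferman,Shen}, define
\begin{equation}
\fm(x)=\max_{0\le j\le N}\bigl(t\,|\nabla^j\Sig(x)|\bigr)^{1/(j+1)} .
\end{equation}
By compactness, $\min\fm\asymp t^{1/(N+1)}$ for $t\ge1$.

\begin{Theorem}[Bounds at all diffusion times]
\label{thm:type}
There is $\gamma_0$ such that, for all $\gamma\ge\gamma_0$ and all
$\sigma>0$,
\begin{equation}
c\,\sigma^{-d/2}\int_Me^{-C\sigma\fm^2}\le K_\gamma(\sigma)\le
C\,\sigma^{-d/2}\int_Me^{-c\sigma\fm^2},
\label{eq:twosided}
\end{equation}
with constants independent of $\sigma$. Moreover
$\lambda_{\min}(\gamma)\asymp\gamma^{4/(N+1)}$.
\end{Theorem}

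\begin{proof}
\emph{Step 1: a local estimate.} Let $\dist(x,x')\le c_0/\fm(x)$ with
$c_0\le1$. Taylor's formula along the geodesic and the bound
$t\le C\fm^{N+1}$ show that, for $j\le N$, the tensor $t\nabla^j\Sig$
changes by at most $Cc_0\fm(x)^{j+1}$ between $x$ and $x'$. We fix $c_0$ so
small that this forces $\frac12\le\fm(x')/\fm(x)\le2$.

Put $r=c_0/(2\fm(x))$, $B_x=B(x,r)$ and $P_x(y)=tr\,\Sig(\exp_xry)$ for
$|y|\le2$. Since $tr^{N+2}=O(r)$, the function $P_x$ differs by $O(r)$ from
a polynomial of degree at most $N$ whose norm is comparable to $1$. As
$t\to\infty$, every sequence of such functions therefore has a subsequence
converging uniformly to a nonzero nonnegative polynomial.

It follows that for each $\varepsilon>0$ there is $C_\varepsilon$ such that,
for all large $t$ and all $x$,
\begin{equation}
\|u\|_{L^2(|y|<1)}^2\le\varepsilon\|u\|_{H^1(|y|<1)}^2
+C_\varepsilon\int_{|y|<1}P_x|u|^2 .
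\end{equation}
Otherwise Rellich's theorem would give $u\ne0$ and a nonzero polynomial
$P\ge0$ with $\int P|u|^2=0$, which is impossible. The $P_x$ are uniformly
bounded, so the interior elliptic estimate for the rescaled operator $r\Dg$
is uniform. Combining the two estimates gives
\begin{equation}
\int_{B_x}|u|^2\le C\varepsilon\int_{2B_x}\bigl(|u|^2+\fm^{-2}|\Dg u|^2\bigr)
+C_\varepsilon'\int_{B_x}\fm^{-1}t\Sig|u|^2 .
\label{eq:local}
\end{equation}

\emph{Step 2: a global estimate.} Since $\fm$ varies slowly, we can cover
$M$ by balls $B_{x_i}$ whose doubles have bounded overlap. For $\Lambda>0$
let $w=\fm^2/(\fm+\Lambda)$. On $2B_{x_i}$ it differs from $w(x_i)$ by at
most a factor $4$. Multiply~\eqref{eq:local} by $w(x_i)$ and sum. Fixing
$\varepsilon$ small, independently of $\Lambda$, we absorb the first term
and obtain
\begin{equation}
\int_Mw|u|^2\le C\Lambda^{-1}\|\Dg u\|^2+C\int_Mt\Sig|u|^2 .
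\end{equation}
The last integral is
$|\operatorname{Im}\langle\Dg u,u\rangle|\le\|\Dg u\|\,\|u\|$. Using
$\fm\le w+\Lambda$ and optimising in $\Lambda$, we find
\begin{equation}
\int_M\fm\,|u|^2\le C_1\|\Dg u\|\,\|u\| .
\label{eq:global}
\end{equation}
In particular $\lambda_{\min}\ge c\min\fm^2$.

\emph{Step 3: counting eigenvalues.} Let $\mathcal N(E)$ be the number of
eigenvalues of $\Qg$ in $[0,E]$, and let $u_j$ be orthonormal eigenfunctions
with eigenvalues at most $\Lambda^2$. By~\eqref{eq:global}, each $u_j$ has
at least half of its mass in $\Omega=\{\fm\le2C_1\Lambda\}$.

Let $x\in\Omega$, so that $t\le C\Lambda^{N+1}$. After rescaling the ball of
radius $c/\Lambda$ about $x$ to unit size, the coefficients of
$\Lambda^{-2}\Qg$ are bounded in $C^\infty$. Elliptic regularity and
Sobolev's inequality give, for $u$ in the span of the $u_j$,
\begin{equation}
|u(x)|\le C\Lambda^{d/2}\sum_{l=0}^d\|(\Lambda^{-2}\Qg)^lu\|
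\le C\Lambda^{d/2}\|u\| .
\end{equation}
Hence $\sum_j|u_j(x)|^2\le C\Lambda^d$ on $\Omega$, and integration gives
$\mathcal N(\Lambda^2)\le C\Lambda^d\vol\Omega$.

Conversely, take a maximal family of disjoint balls of radius $c_0/\Lambda$
centred in $\{\fm\le\Lambda\}$. There are at least
$c\Lambda^d\vol\{\fm\le\Lambda\}$ of them. On each ball
$t\Sig\le\fm\le2\Lambda$, so it supports a section $u\neq0$ with
$\|\Dg u\|\le C\Lambda\|u\|$. A single such ball at a minimum of $\fm$ gives
$\lambda_{\min}\le C\min\fm^2$. Using all the balls and the min--max
principle, we conclude that
\begin{equation}
cE^{d/2}\vol\{\fm^2\le cE\}\le\mathcal N(E)\le CE^{d/2}\vol\{\fm^2\le CE\}.
\end{equation}
Insert this in
$K_\gamma(\sigma)=\sigma\int_0^\infty e^{-\sigma E}\mathcal N(E)\,dE$. For
$a\ge0$, the integral $\sigma\int_a^\infty E^{d/2}e^{-\sigma E}dE$ lies
between $c\sigma^{-d/2}e^{-\sigma a}$ and $C\sigma^{-d/2}e^{-\sigma a/2}$.
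Fubini's theorem gives~\eqref{eq:twosided}.
\end{proof}

\section{The $S^2$ model}
\label{sec:S2}

Take the unit sphere with $\cE$ trivial of rank one and
$L=\sqrt\gamma\cos\theta$, so that $\Sig=\frac12\cos^2\theta$. The Dirac
eigenvalues are $\pm n$, $n\ge1$, each with multiplicity $2n$. We write
$\epsilon_n=e^{-\sigma n^2}$, so $K_0=\sum_n4n\epsilon_n$. As
in~\cite{Maiti}, let $\Delta_{2,a}$ and $\Delta_{2,b}$ denote $\gamma^4$
times~\eqref{eq:secA} and~\eqref{eq:secB}.

\begin{Proposition}[Closed form of the order-$\gamma^4$ correction]
\label{prop:S2}
For every $\sigma>0$,
\begin{equation}
\Delta_{2,a}(\sigma)=-\frac{\gamma^4\sigma}{20}K_0(\sigma),\qquad
\Delta_{2,b}(\sigma)=\frac{2}{15}\,\gamma^4\sigma e^{-\sigma}.
\end{equation}
Thus~\eqref{eq:S2main} holds, and the constant $C_{W_1W_1}$ left
undetermined in~\cite{Maiti} equals $2/15$.
\end{Proposition}

\begin{proof}
By homogeneity $\tr\mathsf k_\sigma(x,x)$ is constant. The mean of
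$W_2=\frac14\cos^4\theta$ is $1/20$, which gives the first formula.

By Appendix~\ref{app:sphere}, the only pairs of distinct eigenvalues coupled
by $\Sig$ are $(n,-n-1)$ and $(n,n+2)$, up to order and overall sign. The
sums of $|\Sig_{jl}|^2$ over the corresponding eigenspaces are
\begin{equation}
A_n=\frac{2n(n+1)}{15(2n-1)(2n+1)(2n+3)},\qquad
B_n=\frac{n(n+1)(n+2)}{15(2n+1)(2n+3)} .
\label{eq:AB}
\end{equation}
Put $\alpha_n=(2n+1)A_n$ and $\beta_n=B_n/(n+1)$, with $\beta_0=0$. Each pair
occurs four times in~\eqref{eq:secB}, so
\begin{align}
\Delta_{2,b}&=2\gamma^4\sigma\sum_{n\ge1}\bigl[\alpha_n(\epsilon_n-\epsilon_{n+1})
+\beta_n(\epsilon_n-\epsilon_{n+2})\bigr]\notag\\
&=2\gamma^4\sigma\sum_{n\ge1}(\alpha_n+\beta_n+\beta_{n-1})
(\epsilon_n-\epsilon_{n+1}).
\end{align}
Now
\begin{equation}
\alpha_n=\frac1{30}\Bigl(1+\frac{3}{(2n-1)(2n+3)}\Bigr),\qquad
\beta_n=\frac1{60}\Bigl(1-\frac{3}{(2n+1)(2n+3)}\Bigr).
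\end{equation}
Hence $\alpha_n+\beta_n+\beta_{n-1}=1/15$ for all $n\ge1$, and the series
telescopes to $\epsilon_1/15$.
\end{proof}

The strong-dissipation data are also explicit. The set $Z$ is the equator,
$\nu=1$ and $q_z=y^2/2$. The matrix $-i\cl(dy)$ has eigenvalues $\pm1$, and
the two signs are exchanged by $y\mapsto-y$. Therefore
\begin{equation}
I(\tau)=8\pi\int_0^1e^{-\tau u^4/4}\,du,\qquad
\Theta(s)=\sqrt{\frac{4\pi}{s}}\,\Tr(e^{-s\mathsf A}),\qquad
\mathsf A=-\frac{d^2}{dy^2}+\frac{y^4}{4}+y,
\label{eq:S2strong}
\end{equation}
and $e_0$ is the lowest eigenvalue of $\mathsf A$ on $L^2(\mathbb R)$.

\section{Effective scale-dependent spectral dimension}
\label{sec:dim}

The local integral in~\eqref{eq:main} has its own running dimension,
\begin{equation}
d_W(\tau):=d-2\tau I'(\tau)/I(\tau)\ \ge\ d .
\end{equation}
We say that $I$ is \emph{doubling} if $I(\tau/2)\le CI(\tau)$ for all
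$\tau\ge0$.

\begin{Proposition}
\label{prop:dW}
Let the datum be smooth and let $I$ be doubling. If
$\delta=\sigma+\gamma^2\sigma^{3/2}$ is sufficiently small, then
$|\ds(\sigma,\gamma)-d_W(\gamma^4\sigma)|\le C\delta^{1/2}$.
\end{Proposition}

\begin{proof}
For $\theta\in[\frac12,\frac32]$ put $\varphi(\theta)=\log K_\gamma(\theta\sigma)$
and $\varphi_0(\theta)=\log\bigl((4\pi\theta\sigma)^{-d/2}I(\theta\tau)\bigr)$.
Theorem~\ref{thm:uniform} and doubling give $|\varphi-\varphi_0|\le C\delta$.
We have $\tau^j|I^{(j)}(\tau)|\le CI(\tau/2)\le CI(\tau)$ for $j=1,2$, so
$|\varphi_0''|\le C$. Since $\varphi$ is convex, $\varphi'(1)$ lies between
its left and right difference quotients of step $\varepsilon$. Hence
$|\varphi'(1)-\varphi_0'(1)|\le C(\varepsilon+\delta/\varepsilon)$. Take
$\varepsilon=\delta^{1/2}$.
\end{proof}

\begin{Corollary}[The dimensional plateau]
\label{cor:plateau}
Let $M$, $g$, the Hermitian bundle $\cE$ and the $F_k$ be real analytic.
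Suppose that $\Sig(x_0)$ has a kernel for some $x_0$. Then there is a
rational number $\kappa\in[0,d/2]$ such that
\begin{equation}
\ds(\sigma,\gamma)\to d+\kappa\qquad\text{as }\ \gamma^4\sigma\to\infty
\ \text{ and }\ \gamma^{4/3}\sigma\to0 .
\end{equation}
We have $\kappa>0$ unless $\det\Sig\equiv0$. For scalar $\Sig\not\equiv0$,
$\kappa$ is the real log canonical threshold of $\Sig$. For smooth scalar
$\Sig$ that is nondegenerate of codimension $\nu$, the same limit holds with
$\kappa=\nu/2$.
\end{Corollary}

\begin{proof}
Let $\mu(\varepsilon)$ be the integral over $M$ of the number of eigenvalues
of $\Sig(x)$ in $[0,\varepsilon]$. It is a finite sum of volumes of bounded
subanalytic families. By the theorem of Comte, Lion and Rolin~\cite{CLR},
such a volume is a polynomial in subanalytic functions of $\varepsilon$ and
their logarithms. Their Puiseux expansions give
\begin{equation}
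\mu(\varepsilon)\sim c\,\varepsilon^\kappa|\log\varepsilon|^n,
\qquad\varepsilon\to0^+,
\end{equation}
with $\kappa$ rational and $n\ge0$ an integer. In the scalar case this
exponent is the real log canonical threshold~\cite{Watanabe}.

Since $\mu$ is bounded, $\kappa\ge0$. If $\det\Sig\not\equiv0$, then
$\mu(\varepsilon)\to0$, so $\kappa>0$. A local unit section $u$ with
$u(x_0)\in\ker\Sig(x_0)$ satisfies
$\langle\Sig u,u\rangle=\frac12\sum_k|F_ku|^2\le C\dist(x,x_0)^2$. Hence
$\mu(\varepsilon)\ge c\varepsilon^{d/2}$ and $\kappa\le d/2$. In the
nondegenerate case, tubular coordinates give
$\mu(\varepsilon)\sim c\varepsilon^{\nu/2}$ directly.

In both cases $I(\tau)=\int e^{-\tau\varepsilon^2}d\mu(\varepsilon)$
satisfies $I(\theta\tau)/I(\tau)\to\theta^{-\kappa/2}$ as $\tau\to\infty$,
by Karamata's Abelian theorem. So $I$ is doubling. The ratios are convex in
$\theta$, so their derivatives converge too, and $d_W(\tau)\to d+\kappa$.
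The two limits in the statement force $\delta\to0$, and
Proposition~\ref{prop:dW} applies.
\end{proof}

For example, a real jump function with simple zeros gives the plateau
$d+\frac12$, and a complex one with transversal zeros gives $d+1$.
Nondegenerate isolated zeros give the largest possible value, $3d/2$.

To continue past the plateau, put $d_Z(s):=-2s\,\Theta'(s)/\Theta(s)$.

\begin{Theorem}[The flow at all scales]
\label{thm:flow}
Let $\Sig$ be scalar and nondegenerate of codimension $\nu$. As
$\gamma\to\infty$, uniformly in $\sigma\in(0,\infty)$,
\begin{equation}
\ds(\sigma,\gamma)=d_W(\gamma^4\sigma)+d_Z(\gamma^{4/3}\sigma)
-\Bigl(d+\frac\nu2\Bigr)+o\bigl(1+\gamma^{4/3}\sigma\bigr).
\label{eq:flow}
\end{equation}
Here $d_W(0)=d$, $d_W(\infty)=d_Z(0^+)=d+\nu/2$, and $d_Z(s)\sim2e_0s$ as
$s\to\infty$.
\end{Theorem}

\begin{proof}
Put $s=\gamma^{4/3}\sigma$. The functions in Theorem~\ref{thm:cross} are
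convex in $s$, so they and their derivatives converge locally uniformly.
Thus $\ds(s\gamma^{-4/3},\gamma)\to d_Z(s)$ locally uniformly on
$(0,\infty)$. Letting $\gamma\to\infty$ in Proposition~\ref{prop:dW} gives
$|d_Z(s)-d-\nu/2|\le Cs^{3/4}$ for small $s$. Also, $\Theta$ is the Laplace
transform of a positive measure whose support has infimum $e_0$, so
$d_Z(s)/2s\to e_0$ as $s\to\infty$.

It suffices to prove~\eqref{eq:flow} along sequences with $\gamma\to\infty$
on which $s$ converges in $[0,\infty]$. If $s\to0$, it follows from
Proposition~\ref{prop:dW} and the value of $d_Z(0^+)$. If $s$ has a finite
positive limit, it follows from the convergence above, since
$d_W(\gamma^4\sigma)\to d+\nu/2$.

Suppose $s\to\infty$. The quantity
\begin{equation}
\frac{\ds(\sigma,\gamma)}{2s}
=\gamma^{-4/3}\,\frac{\Tr(\Qg e^{-\sigma\Qg})}{\Tr(e^{-\sigma\Qg})}
\end{equation}
is at least $\gamma^{-4/3}\lambda_{\min}(\gamma)$, which tends to $e_0$. It
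is nonincreasing in $\sigma$, so its upper limit is at most $d_Z(s_0)/2s_0$
for every fixed $s_0$. Letting $s_0\to\infty$ shows that it tends to $e_0$.
Since $d_Z(s)/2s\to e_0$ and $d_W$ is bounded, \eqref{eq:flow} follows.
\end{proof}

\begin{Remark}
The scale $\gamma^{-4/3}$ in Theorem~\ref{thm:uniform} and
Corollary~\ref{cor:plateau} is optimal. At $\sigma=s\gamma^{-4/3}$, the
ratio of $K_\gamma(\sigma)$ to $(4\pi\sigma)^{-d/2}I(\gamma^4\sigma)$ tends
to a constant times $s^{d/2+\nu/4}\Theta(s)$. This is exponentially small
for large $s$.
\end{Remark}

In the $S^2$ model, Proposition~\ref{prop:S2} gives, at fixed $\sigma$,
\begin{equation}
\ds(\sigma,\gamma)=\ds(\sigma,0)+\gamma^4\sigma\Bigl[\frac1{10}
-\frac4{15}\,\partial_\sigma\Bigl(\frac{\sigma e^{-\sigma}}{K_0(\sigma)}\Bigr)\Bigr]
+O(\gamma^8).
\end{equation}
At strong dissipation, put $\tau=\gamma^4\sigma$ and $s=\gamma^{4/3}\sigma$.
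Theorem~\ref{thm:flow}, formula~\eqref{eq:S2strong} and one integration by
parts give, uniformly in $\sigma>0$,
\begin{equation}
\ds(\sigma,\gamma)=1+2s\,\frac{\Tr(\mathsf Ae^{-s\mathsf A})}{\Tr(e^{-s\mathsf A})}
-\frac{e^{-\tau/4}}{2\int_0^1e^{-\tau u^4/4}\,du}+o(1+s).
\end{equation}
The dimension starts at $2$, rises to $5/2$, and then grows like $2e_0s$.
The term $\gamma^4\sigma/10$ found in~\cite{Maiti} is the initial slope of
the first rise.

\section{Discussion and outlook}
\label{sec:discussion}

We have followed the Lindblad-deformed heat trace from weak to strong
dissipation. At weak dissipation, the vanishing found in~\cite{Maiti} is the
first case of an exact symmetry, and the next coefficient is now explicit.
At strong dissipation there are two scales. At $\sigma\asymp\gamma^{-4}$ the
heat trace begins to concentrate where the jump operators have a common
kernel, and the spectral dimension rises by the exponent $\kappa$. For
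nondegenerate scalar data, the plateau ends at $\sigma\asymp\gamma^{-4/3}$.
There the commutator term matters at leading order and the gap becomes
visible.

Some questions remain. For degenerate scalar zeros, Theorem~\ref{thm:type}
gives two-sided bounds beyond $\sigma\asymp\gamma^{-4/3}$, but not an
asymptotic formula, and we do not know whether further plateaus occur. For
matrix-valued data our strong-dissipation results stop at that scale. All
results concern $\Qg$, and we make no claim about the Lindblad semigroup on
density matrices.

\appendix

\section{Derivatives of $e^{-sV}$}
\label{app:deriv}

We prove~\eqref{eq:dG}. Let $\phi(\xi)=e^{-\xi^2}$, and consider its divided
differences with nodes in $[0,\infty)$, the smallest being $\xi_-$ and the
largest $\xi_+$. By the mean value theorem, those of orders $0$, $1$ and $2$
are bounded by $Ce^{-3\xi_-^2/4}$. For orders $1$ and $2$, the recursive
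definition gives the same bound for $(\xi_+-\xi_-)|\phi[\cdots]|$. Since
$1+\xi_+=(1+\xi_-)+(\xi_+-\xi_-)$, these two orders satisfy
\begin{equation}
|\phi[\cdots]|\le\frac{Ce^{-\xi_-^2/2}}{1+\xi_+}.
\label{eq:dd}
\end{equation}

Put $\zeta=t^2s$ and $Y=\zeta^{1/2}\Sig$, so that $G_s=\phi(Y)$. At a given
point choose an eigenbasis of $Y$, with eigenvalues $\xi_i$; then
$\xi_i^2\ge sv$. Differentiate along a unit-speed geodesic in a parallel
frame. By~\eqref{eq:glaeser},
\begin{equation}
|Y'_{ij}|\le C\zeta^{1/4}\bigl(\sqrt{\xi_i}+\sqrt{\xi_j}\bigr),\qquad
|Y''_{ij}|\le C\zeta^{1/2}.
\end{equation}
The Daleckii--Krein formulae~\cite{HP} state that
\begin{equation}
\phi(Y)'_{ij}=\phi[\xi_i,\xi_j]\,Y'_{ij},\qquad
\phi(Y)''_{ij}=\phi[\xi_i,\xi_j]\,Y''_{ij}
+2\sum_l\phi[\xi_i,\xi_l,\xi_j]\,Y'_{il}Y'_{lj}.
\end{equation}
In each term the square roots contribute at most $C(1+\xi_+)$, which is
cancelled by~\eqref{eq:dd}. Thus $|G_s'|\le C\zeta^{1/4}e^{-sv/2}$ and
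$|G_s''|\le C\zeta^{1/2}e^{-sv/2}$. Summing over orthonormal directions
gives~\eqref{eq:dG}.

\section{Matrix elements on $S^2$}
\label{app:sphere}

The two chiral components of a spinor have spin weights $\varsigma=\pm\frac12$.
Let ${}_\varsigma Y_{jm}$, with $j=n-\frac12$ and $m=-j,\dots,j$, be the
orthonormal spin-weighted harmonics~\cite{Goldberg}. In the standard
conventions $\cD$ exchanges ${}_{\pm1/2}Y_{jm}$ with factor $n$. So
$u^\pm_{jm}=({}_{1/2}Y_{jm}\pm{}_{-1/2}Y_{jm})/\sqrt2$ has eigenvalue
$\pm n$. The Clebsch--Gordan series~\cite{VMK} gives
\begin{equation}
\cos\theta\;{}_\varsigma Y_{jm}=a_{j+1}\,{}_\varsigma Y_{j+1,m}
+2\varsigma b_j\,{}_\varsigma Y_{jm}+a_j\,{}_\varsigma Y_{j-1,m},
\end{equation}
where $a_j=\sqrt{j^2-m^2}/(2j)$ and $b_j=-m/(2j(j+1))$. Hence
\begin{equation}
\cos\theta\;u^\pm_{jm}=a_{j+1}u^\pm_{j+1,m}+b_ju^\mp_{jm}+a_ju^\pm_{j-1,m}.
\end{equation}
Applying this twice, we find that the off-diagonal elements of
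$\Sig=\frac12\cos^2\theta$ are, up to transposition,
\begin{equation}
\langle u^\mp_{j+1,m},\Sig u^\pm_{jm}\rangle
=\tfrac12a_{j+1}(b_j+b_{j+1})=-\frac{m\,a_{j+1}}{2j(j+2)},\qquad
\langle u^\pm_{j+2,m},\Sig u^\pm_{jm}\rangle=\tfrac12a_{j+1}a_{j+2}.
\end{equation}
We square these and sum over $m$, using
\begin{align}
\sum_{m=-j}^jm^2\bigl((j+1)^2-m^2\bigr)
&=\frac{j(j+1)(j+2)(2j+1)(2j+3)}{15},\\
\sum_{m=-j}^j\bigl((j+1)^2-m^2\bigr)\bigl((j+2)^2-m^2\bigr)
&=\frac{(2j+1)(2j+2)(2j+3)(2j+4)(2j+5)}{30}.
\end{align}
Substituting $j=n-\frac12$ gives~\eqref{eq:AB}.

\end{document}
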